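# Mateability of polynomials with a fixed critical point: Sharland's conjecture and higher degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in every degree $d\ge 3$, when two postcritically finite polynomials with fixed critical points of local degree $d-1$ are mateable. For $d=3$ they are mateable unless they lie in conjugate or complementary limbs. This proves a conjecture of Sharland. For $d\ge4$ they are mateable unless they lie in conjugate limbs, as in the quadratic theorem of Rees, Shishikura and Tan. Both results follow from a criterion that also applies to polynomials with several free critical points.

## 1. Introduction

All polynomials below are monic and postcritically finite. Two polynomials of the same degree are *topologically mateable* if gluing their filled Julia sets along opposite external angles gives a sphere. They are *conformally mateable* if, in addition, the induced map is conjugate to a rational map by a homeomorphism that is conformal on the interiors of the filled Julia sets.

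### Known results

By work of Rees, Shishikura and Tan [T1, Sh], two quadratic polynomials are conformally mateable if and only if they do not lie in conjugate limbs of the Mandelbrot set. In degree three, topological mateability no longer implies conformal mateability [ST].

Let $\mathcal S_1$ be Milnor's family of cubics with a marked fixed critical point [M2]. Tan [T2] treated matings in $\mathcal S_1$ in which one factor has two fixed critical points. Aspenberg and Roesch [AR] extended that work to certain postcritically infinite maps. For general pairs in $\mathcal S_1$, the best results I know are Sharland's:

* Every obstruction to the mating contains a Levy cycle [S1].
* Maps in conjugate or complementary limbs are not mateable. In particular, the conjugate limb criterion fails in $\mathcal S_1$ [S2, Propositions 3.7 and 3.10, Theorem 4.2].
* The converse holds when one of the maps has its free critical point on the boundary of the marked immediate basin [S2, Theorem 4.5].

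Sharland conjectured that the converse always holds [S2, Conjecture 4.3].

### New results

Let $\mathbb T=\mathbb R/\mathbb Z$. A *marked polynomial* is a polynomial $f$ of degree $d\geq 3$ together with a finite fixed critical point of local degree $e_f$, where $2\le e_f\le d-1$. The excluded case $e_f=d$ is the map $z^d$, whose mating with any $g$ is $g$ itself.

Let $U$ be the immediate basin of the marked point. The angles of the external rays landing on $\partial U$ form a closed subset of $\mathbb T$. Call its complementary open arcs *wakes*. The two rays bounding a wake land at a common point of $\partial U$, its *root*. A wake is *critical* if its length is at least $1/d$. Put

* $C_f$ = the union of the critical wakes;
* $V_f$ = the union of the closures of the wakes with periodic root.

Both unions are finite. If $e_f=d-1$, there is exactly one critical wake, denoted $H_f$ (see §3).

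When $e_f=e_g=d-1$, we say that $f,g$ lie in **conjugate limbs** if $H_f=-H_g$. When $e_f+e_g\ge d+1$, we call $f,g$ **complementary** if $V_f\cup(-V_g)=\mathbb T$. We check in §6 that these are Sharland's notions when $d=3$.

**Theorem A.** *Let $f,g$ be marked polynomials of degree $d\ge3$ with $e_f=e_g=d-1$. The following are equivalent.*

1. *$f$ and $g$ are conformally mateable.*
2. *$f$ and $g$ are topologically mateable.*
3. *No ray class of the formal mating contains a loop.*
4. *$f$ and $g$ do not lie in conjugate limbs and, if $d=3$, are not complementary.*

*When these hold, every irreducible obstruction of the formal mating is a removable Levy cycle. In particular, Sharland's conjecture is true.*

The next theorem allows several free critical points.

**Theorem B.** *Let $f,g$ be marked polynomials of degree $d$ with $e_f+e_g\ge d+1$. Assume that either*

* *(a) $e_f=d-1$ and $H_f\not\subset -C_g$, or*
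* *(b) $C_f\cap(-C_g)=\varnothing$.*

*Then each of conditions 1–3 holds if and only if $f,g$ are not complementary. In that case every irreducible obstruction of the formal mating is a removable Levy cycle. If $e_f+e_g\ge d+2$, the polynomials are never complementary, so they are conformally mateable.*

### Method and credit

We find arcs joining the two marked points which can be moved off any finite set of rays and whose full preimages are connected. Such arcs exclude both ray loops and non-removable obstructions.

Several ingredients adapt known arguments. Lemma 3.1 is a version of the limb structure in [M2, R]. The control of obstructions by intersection numbers with arcs comes from [PT, ST]. Pulling Levy curves back to ray classes comes from [T1]. The disjoint disc argument is the one used for topological polynomials [BFH]. The main theorem of [S1] is not used.

## 2. Conventions and background

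Put $f_1=f$ and $f_2(z)=\overline{g(\bar z)}$. Objects attached to $f_i$ carry the subscript $i$, and the marked points are $a_1,a_2$. Thus $C_2=-C_g$ and $V_2=-V_g$.

Let $\Delta_i$ be the dynamical plane of $f_i$, compactified by the circle $\mathbb T$ of directions at infinity. Gluing $\Delta_1$ and $\Delta_2$ by the identity of $\mathbb T$ gives a sphere $\Sigma$ with *equator* $\mathbb T$. The *formal mating* $F:\Sigma\to\Sigma$ equals $f_i$ on $\Delta_i$. It acts on the equator by $m(t)=dt$. Its postcritical set $P$ contains $a_1$ and $a_2$.

From now on, the *ray* $R_t$ is the closed arc in $\Sigma$ formed by the two external rays of angle $t$, their landing points, and the point $t$ of the equator. *Ray classes* are the classes of the equivalence relation generated by lying on a common ray. The topological mating acts on the quotient of $\Sigma$ by this relation. A *loop* is a Jordan curve that is a finite union of rays.

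We use the following standard facts about postcritically finite polynomials (see [M1, T1]).

* The Julia sets are locally connected, so $R_t$ depends continuously on $t$. Each Julia point lies on a finite, nonzero number of rays.
* The ray class of a preperiodic Julia point is a finite union of rays.
* $U_i$ is a Jordan domain, and $f_i|_{\overline U_i}$ is conjugate to $z^{e_i}$ on the closed disc.
* *Shrinking.* The lifts under $f_i^k$ of a compact path in $\mathbb C\setminus P$ have diameters tending to $0$ and approach the Julia set as $k\to\infty$.

A *multicurve* $\Gamma=\{\gamma_1,\dots,\gamma_r\}$ consists of disjoint, pairwise non-homotopic simple closed curves in $\Sigma\setminus P$, each with at least two points of $P$ on either side. Its *Thurston matrix* has $(i,j)$ entry $\sum 1/\deg(F|_{\gamma'})$, summed over the components $\gamma'$ of $F^{-1}(\gamma_j)$ homotopic to $\gamma_i$. It is an *irreducible obstruction* if this matrix is irreducible with spectral radius at least $1$.

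The multicurve is a *Levy cycle* if, for some cyclic indexing, each $F^{-1}(\gamma_{j+1})$ has a degree one component homotopic to $\gamma_j$. A Levy cycle is *removable* if its curves bound disjoint discs $D_j$ such that:

* some component of $F^{-1}(D_{j+1})$ is isotopic to $D_j$ relative to $P$ and maps homeomorphically;
* all components of all the sets $F^{-k}(D_j)$ are discs.

**Thurston's theorem** [DH]. *A postcritically finite branched covering with hyperbolic orbifold and no irreducible obstruction is Thurston equivalent to a rational map.*

If $F$ has no loop, its *degenerate mating* $F'$ is defined as follows [T1, Sh]. A map $p:\Sigma\to\Sigma'$ collapses a certain finite, forward invariant family of ray classes to points. These classes are finite trees, and they include every class containing two points of $P$. The induced map is then modified near the preimages of these classes to give a branched covering $F'$ of the sphere $\Sigma'$. Its postcritical set is $p(P)$. For every set $X$ avoiding small discs about the collapsed points,
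$$p^{-1}\big(F'^{-1}(X)\big)=F^{-1}\big(p^{-1}(X)\big).\tag{1}$$

**Rees–Shishikura theorem** [Sh]. *In any degree, if the degenerate mating is Thurston equivalent to a rational map, then $f$ and $g$ are conformally mateable.*

## 3. Wakes

Fix a marked polynomial $f$ and write $e=e_f$. External rays do not cross, so the cyclic order of points of $\partial U$ agrees with that of the rays landing on them. The landing map therefore extends to a continuous monotone degree one map $\pi:\mathbb T\to\partial U$, constant on each wake.

For $x\in\partial U$ write $\pi^{-1}(x)=[x^-,x^+]$, and let $w(x)\in[0,1)$ be the length of this arc. The external rays $x^-$ and $x^+$ both land at $x$.

**Convention.** If more than two rays land at $x$, we merge the complementary arcs rooted at $x$, together with the angles between them, into the single wake $(x^-,x^+)$. Thus the wakes are exactly the nonempty arcs $(x^-,x^+)$. This convention applies throughout, including in the definitions of $C_f$, $V_f$ and $H_f$ in §1.

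Set
$$A^+=\{x^+:x\in\partial U\},\qquad A^-=\{x^-:x\in\partial U\}.$$

**Lemma 3.1.**

1. *$m(x^\pm)=f(x)^\pm$. Hence $A^\pm$ is forward invariant, and each of its points has exactly $e$ preimages in $A^\pm$.*
2. *The numbers $n(x)=d\,w(x)-w(f(x))$ are nonnegative integers with sum $d-e$. The point $x$ is the root of a critical wake if and only if $n(x)>0$.*
3. *An angle lies in $A^+$ if and only if its forward orbit avoids all arcs $[x^-,x^+)$ with $n(x)>0$. The same holds for $A^-$ with the arcs $(x^-,x^+]$.*
4. *The iterated preimages in $A^+$ of any point of $A^+$ are dense in $A^+\cup A^-$.*
5. *$V_f$ is a finite union of disjoint closed arcs, of total length at most $(d-e)/(d-1)$.*

*Proof.* As $y\ne x$ tends to $x$ from the positive side, the arc $\pi^{-1}(y)$ tends to the point $x^+$. From the negative side it tends to $x^-$.

(1) Let $y\to x$ from one side. Then $f(y)\to f(x)$ from the same side, and $m(y^+)\in\pi^{-1}(f(y))$. Pass to the limit. The count of preimages follows because $f|_{\partial U}$ is a covering of degree $e$.

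(2) By part 1, $n(x)$ is an integer, and it exceeds $-1$. It is positive exactly when $w(x)\ge1/d$. Identify $\partial U$ with $\mathbb T$. The circle map $\pi\circ m-f\circ\pi$ has degree $d-e$. It vanishes outside the wakes and winds $n(x)$ times on $[x^-,x^+]$. Hence $\sum n(x)=d-e$.

(3) The complement of $A^+$ is the union of the arcs $[x^-,x^+)$. If $n(x)=0$, then $m$ maps this arc bijectively onto $[f(x)^-,f(x)^+)$ and multiplies its length by $d$. So each nonempty such arc eventually maps onto one with $n>0$. Together with the invariance of $A^+$, this proves the claim. The proof for $A^-$ is the same.

(4) Backward orbits of $f|_{\partial U}$ are dense in $\partial U$. Apply the observation at the start of the proof.

(5) Every periodic cycle of roots contains the root of a critical wake, so there are finitely many periodic roots. Summing the formula for $n(x)$ over them gives $(d-1)|V_f|\le d-e$. ∎

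Return to the pair $f_1,f_2$.

**Lemma 3.2.** *Suppose $e_1+e_2\ge d+1$ and $V_1\cup V_2=\mathbb T$. Then $e_1+e_2=d+1$, the set $V_2$ is the closure of $\mathbb T\setminus V_1$, and $F$ has a loop.*

*Proof.* By Lemma 3.1(5),
$$1\le |V_1|+|V_2|\le\frac{2d-e_1-e_2}{d-1}\le1.$$
Equality holds throughout, which gives the first two claims. The rays with angles in $\partial V_1=\partial V_2$ form a finite graph in which every vertex has valence two. This graph contains a loop. ∎

**Lemma 3.3.** *Suppose $e_1+e_2\ge d+1$ and $V_1\cup V_2\neq\mathbb T$. Then $A_1^+\cap A_2^+$ or $A_1^-\cap A_2^-$ is nonempty.*

*Proof.* For $i=1,2$ put
$$I_i=\bigcup_{x\in\partial U_i}\big[x^-,\,x^-+n(x)/d\big).$$
By Lemma 3.1(2), $I_i$ contains exactly $d-e_i$ preimages of each angle. Moreover, for $x\in\partial U_i$,
$$t\in[x^-,x^+)\setminus I_i\quad\Longrightarrow\quad m(t)\in[f_i(x)^-,f_i(x)^+).\tag{2}$$

Choose an irrational $t_0\notin V_1\cup V_2$. Since $(d-e_1)+(d-e_2)<d$, we can choose successively
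$$t_{k+1}\in m^{-1}(t_k)\setminus(I_1\cup I_2).$$

Suppose $t_k\in[x^-,x^+)$ with $x\in\partial U_i$. By (2), $t_0\in[y^-,y^+)$, where $y=f_i^k(x)$. If this happened for the same $x$ and two values of $k$, then $y=\pi_i(t_0)$ would be a periodic root, contrary to $t_0\notin V_i$. So the sequence visits each wake at most once. In particular, $t_k\notin C_1\cup C_2$ for large $k$.

The $t_k$ are distinct, so a subsequence converges to some $\theta$ strictly from one side. Suppose this is the positive side. Then every $m^j(\theta)$ is a limit, from the positive side, of angles outside $C_1\cup C_2$. It therefore lies in no arc $[x^-,x^+)$ with $n(x)>0$, for either polynomial. Lemma 3.1(3) gives $\theta\in A_1^+\cap A_2^+$. Convergence from the negative side gives $\theta\in A_1^-\cap A_2^-$ in the same way. ∎

## 4. Arcs between the marked points

Put $B=A_1^+\cap A_2^+$, a forward invariant set. Call $\theta\in B$ **connecting** if all its preimages under $m$ lie in $A_1^+\cup A_2^+$ and at least one lies in $B$.

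We consider paths from $a_1$ to $a_2$ whose interiors avoid $P$, up to homotopy through such paths. To each $\theta\in B$ we attach a homotopy class $\mu_\theta$. Informally, it follows an internal ray, then $R_\theta$, then another internal ray, all pushed slightly to the positive side.

Here is the precise definition. For $x\in\partial U_i$, let $L(x)\subset\Delta_i$ consist of the internal ray from $a_i$ to $x$ and the external ray $x^+$ from $x$ to the equator. For $y\in\partial U_i\setminus\{x\}$, let $S_i(x,y)\subset\Delta_i$ be the open Jordan domain bounded by $L(x)$, $L(y)$ and the equatorial arc $[x^+,y^+]$. Since rays do not cross,
$$R_t\cap S_i(x,y)\neq\varnothing\quad\Longrightarrow\quad t\in(x^+,y^+).\tag{3}$$

As $y$ tends to $x$ from the positive side, these sectors decrease and have empty intersection. For points on rays this follows from (3), and for points of $U_i$ it follows from internal angles. Any other bounded Fatou component that meets $S_i(x,y)$ lies in it, together with all but at most two of its boundary points. This reduces to the first case. In particular, $S_i(x,y)$ misses $P$ when $y$ is close to $x$.

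Now let $\theta=x_1^+=x_2^+\in B$, with $x_i\in\partial U_i$. A *channel at $\theta$* is the union of two sectors $S_1(x_1,y_1)$ and $S_2(x_2,y_2)$ that miss $P$, together with their common open equatorial arc. It is a Jordan domain with $a_1,a_2$ on its boundary. Any two channels at $\theta$ contain a third. So the arcs joining $a_1$ to $a_2$ through such channels define a single class $\mu_\theta$.

**Lemma 4.1.** *Let $\theta\in B$.*

1. *For every finite union $Z$ of rays, $\mu_\theta$ contains an arc disjoint from $Z$.*
2. *If $\theta'\in B$ and $m(\theta')=\theta$, every path in $\mu_\theta$ has a lift under $F$ that belongs to $\mu_{\theta'}$.*
3. *If $\theta$ is connecting and a connected open set $E\subset\Sigma$ contains a path of $\mu_\theta$, endpoints included, then $F^{-1}(E)$ is connected.*

*Proof.* By (3), a sufficiently narrow channel misses $Z$. This proves part 1.

For $y$ close to $x$ on the positive side, $F$ maps the boundary of $S_i(x,y)$ homeomorphically onto that of $S_i(f_i(x),f_i(y))$, by Lemma 3.1(1). By the argument principle, it maps the first sector homeomorphically onto the second. This holds even if $x$ is a critical point.

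Take an arc $\lambda\in\mu_\theta$ in a very narrow channel, crossing the equator once, at $\theta+\eta$. Its $d$ lifts cross the equator at the points $\theta'+\eta/d$, where $\theta'\in m^{-1}(\theta)$. Suppose $\theta'=x^+\in A_i^+$. By the previous paragraph, the half in $\Delta_i$ of the corresponding lift runs through a narrow sector $S_i(x,y)$ and has endpoint $a_i$.

In particular, if $\theta'\in B$, this lift belongs to $\mu_{\theta'}$. If $\theta$ is connecting, then every lift starts at $a_1$ or ends at $a_2$, and some lift does both. Homotopies lift, so both conclusions hold for every path $\lambda\in\mu_\theta$. The first conclusion is part 2.

The second conclusion shows that $F^{-1}(\lambda)$ is connected. If $\lambda\subset E$, every component of $F^{-1}(E)$ maps onto $E$ and hence meets $F^{-1}(\lambda)$. This proves part 3. ∎

## 5. A mateability criterion

**Theorem 5.1.** *Let $f,g$ be any marked polynomials of the same degree. Suppose there are $\theta_0,\theta_1,\ldots\in B$ with $m(\theta_{n+1})=\theta_n$, infinitely many of which are connecting. Then $F$ has no loop, every irreducible obstruction of $F$ is a removable Levy cycle, and $f,g$ are conformally mateable.*

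The $\theta_n$ need not be distinct: "infinitely many" refers to the indices $n$. The proof has four steps.

### Step 1. There is no loop

Suppose $Z_0$ is a loop, and put $Z_n=F^n(Z_0)$. Each $Z_n$ is a finite union of rays. Fix a connecting angle $\theta$. By Lemma 4.1(1), the component $E_n$ of $\Sigma\setminus Z_n$ containing $a_1$ contains an arc of $\mu_\theta$.

By Lemma 4.1(3), $F^{-1}(E_{n+1})$ is connected. It contains $a_1$ and misses $Z_n$, so it lies in $E_n$. Therefore
$$F^{-n}(E_n)\subset E_0\qquad\text{for all }n.$$
Each $E_n$ meets the equator, so $E_0$ contains a full fibre of $m^n$ for every $n$. Hence $E_0$ meets every open arc of the equator. But $Z_0$ crosses the equator, so the other component of $\Sigma\setminus Z_0$ contains such an arc. This is a contradiction.

### Step 2. Levy curves lie near ray classes

Let $\iota(\mu,\gamma)$ be the geometric intersection number of an arc class $\mu$ with a curve $\gamma$ in $\Sigma\setminus P$. It is the minimum number of intersections over the two homotopy classes. If $\gamma$ is simple, the minimum is attained by $\gamma$ itself and a suitable simple arc in $\mu$ [FM, Chapter 1].

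**Claim.** *If $\gamma$ belongs to a Levy cycle, then*

* *(i) $\iota(\mu_\theta,\gamma)=0$ for every $\theta\in B$;*
* *(ii) on one side of $\gamma$, all points of $P$ belong to a single ray class.*

Let $r$ be the length of the cycle. Homotope $\gamma$ in $\Sigma\setminus P$ to a closed curve $\delta$ made of finitely many pieces, each either a subarc of a ray or a compact path avoiding the equator. For every $k$, the Levy property gives a closed lift $\delta_k$ of $\delta$ under $F^{kr}$ that is homotopic to $\gamma$. It has the same number of pieces as $\delta$.

Pieces of the first kind lift into rays. Lifts of pieces of the second kind shrink and approach the Julia sets. By compactness and the continuity of $t\mapsto R_t$, a subsequence of $(\delta_k)$ has a Hausdorff limit contained in finitely many rays. This limit is connected. Discarding the rays that miss it leaves a connected finite union of rays $Z$. By construction, $\gamma$ is homotopic in $\Sigma\setminus P$ into every neighbourhood of $Z$.

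Assertion (i) now follows from Lemma 4.1(1).

By Step 1, $Z$ is a tree. So any two points of $P\setminus Z$ can be joined by an arc missing $Z$. Since $\gamma$ can be homotoped off this arc, it does not separate the two points. Thus $P\setminus Z$ lies on one side of $\gamma$, which proves (ii).

### Step 3. Irreducible obstructions are removable Levy cycles

Let $\Gamma=\{\gamma_1,\dots,\gamma_r\}$ be an irreducible obstruction. Let $N_{ij}$ be the number of components of $F^{-1}(\gamma_j)$ homotopic to $\gamma_i$. The nonnegative integer matrix $N$ is irreducible, with spectral radius $\rho\ge1$.

If $\rho=1$, then $N$ is a cyclic permutation matrix. Since the Thurston matrix has spectral radius at least $1$, all the corresponding degrees equal $1$. Thus
$$\rho=1\quad\Longrightarrow\quad\Gamma\text{ is a Levy cycle}.\tag{4}$$

Let $v_n$ be the row vector with entries $\iota(\mu_{\theta_n},\gamma_j)$. We first show that
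$$v_n=0\quad\text{for all large }n.\tag{5}$$
If $\rho=1$, this follows from (4) and Step 2(i).

Suppose $\rho>1$. Choose an arc in $\mu_{\theta_n}$ meeting $\gamma_j$ exactly $(v_n)_j$ times. By Lemma 4.1(2), it has a lift in $\mu_{\theta_{n+1}}$. That lift meets $F^{-1}(\gamma_j)$ exactly $(v_n)_j$ times, so
$$\sum_i (v_{n+1})_i\,N_{ij}\le (v_n)_j.$$
Hence $v_nN^n\le v_0$. For a positive column vector $u$ with $Nu=\rho u$, this gives $v_nu\le\rho^{-n}v_0u$. The entries of $v_n$ are nonnegative integers, so (5) follows.

Now let $\delta$ be a component of $F^{-k}(\gamma_j)$, for any $k\ge0$ and any $j$. Choose $n$ such that $v_n=0$ and $\theta_{n+k}$ is connecting. Take an arc of $\mu_{\theta_n}$ disjoint from $\gamma_j$ and lift it $k$ times. This gives an arc of $\mu_{\theta_{n+k}}$ disjoint from $\delta$.

Let $E(\delta)$ be the component of $\Sigma\setminus\delta$ containing this arc, and hence $a_1$. Let $D(\delta)$ be the other component. By Lemma 4.1(3), $F^{-1}(E(\delta))$ is connected.

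Let $\delta'$ be a component of $F^{-1}(\delta)$. The connected set $F^{-1}(E(\delta))$ contains $a_1$ and misses $\delta'$, so it lies in $E(\delta')$. Since $F$ is open, it follows that $F(D(\delta'))\subset D(\delta)$. So $D(\delta')$ is a component of $F^{-1}(D(\delta))$. Every component arises in this way, because it has some $\delta'$ in its boundary. By induction:

> (∗) For every $k$ and $j$, the components of $F^{-k}(D(\gamma_j))$ are the pairwise disjoint discs $D(\delta)$, where $\delta$ runs over the components of $F^{-k}(\gamma_j)$.

If such a $\delta$ is homotopic to $\gamma_i$, then $D(\delta)$ contains the nonempty set $D(\gamma_i)\cap P$. By (∗), there is at most one such $\delta$ for given $i,j,k$. On the other hand, there are at least $(N^k)_{ij}$ of them. So the powers of $N$ are bounded, and $\rho=1$. By (4), $\Gamma$ is a Levy cycle.

Index it cyclically and put $D_j=D(\gamma_j)$. By (∗), some component of $F^{-1}(D_{j+1})$ is isotopic to $D_j$ and maps homeomorphically. Thus $F$ injects $D_j\cap P$ into $D_{j+1}\cap P$, and all these sets have the same size.

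Any two of the discs are nested or disjoint, because both omit $a_1$. Nested discs would contain the same points of $P$ and so have homotopic boundaries. Hence the $D_j$ are disjoint. Together with (∗), this shows that $\Gamma$ is removable.

### Step 4. The conformal mating exists

By Step 1, the degenerate mating $F'$ is defined. The points $p(a_1)$ and $p(a_2)$ are fixed critical points, so both have orbifold weight $\infty$. Since $e_1<d$, the polynomial $f_1$ has a finite critical value other than $a_1$. The ray classes of $a_1$ and $a_2$ are singletons, so $p(P)$ has a third point. Thus the orbifold of $F'$ is hyperbolic.

Suppose $F'$ has an irreducible obstruction $\Gamma'$. Move it off the small discs about the collapsed points, and let $\Gamma=p^{-1}(\Gamma')$. This is a multicurve for $F$. Each side of each of its curves contains two points of $P$ with different images under $p$. Such points lie in different ray classes.

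Over $\Sigma'\setminus p(P)$, the map $p$ is a homotopy equivalence, and its domain there is contained in $\Sigma\setminus P$. So by (1), the Thurston matrix of $\Gamma$ dominates that of $\Gamma'$ entrywise. Hence $\Gamma$ is an irreducible obstruction for $F$. By Step 3 it is a Levy cycle, which contradicts Step 2(ii).

Thurston's theorem shows that $F'$ is equivalent to a rational map. The Rees–Shishikura theorem completes the proof of Theorem 5.1. ∎

## 6. Proofs of the main theorems

Condition 1 of Theorem A always implies condition 2. We recall why condition 2 implies condition 3.

Suppose the quotient is a sphere and a class $X$ contains a loop $Z$. Then $X$ is closed and meets the equator in a countable set. Each side of $Z$ contains an arc of the equator. Every other class is connected and misses $Z$. So the two sides of $Z$, with $X$ removed, are disjoint nonempty saturated open sets covering $\Sigma\setminus X$. The image of $X$ is then a cut point of the sphere, which is impossible.

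### Proof of Theorem B

If $f,g$ are complementary, Lemma 3.2 gives a loop, so conditions 1–3 all fail. The same lemma shows that this requires $e_1+e_2=d+1$.

Suppose they are not complementary. Conjugating both polynomials by $z\mapsto\bar z$ negates all angles and exchanges the roles of $A^+$ and $A^-$. It preserves the hypotheses and the conclusions. So by Lemma 3.3 we may assume $B\ne\varnothing$.

By Lemma 3.1(1), each point of $B$ has at least $e_1+e_2-d\ge1$ preimages in $B$. It now suffices to prove:

> (†) For every $\theta\in B$ there are $k\ge0$ and a connecting angle $\theta'\in B$ with $m^k(\theta')=\theta$.

Indeed, alternately taking a preimage in $B$ and applying (†) produces the sequence required by Theorem 5.1.

*Case (a).* Suppose $t\in B$ is not connecting. Then one of its preimages lies outside $A_1^+\cup A_2^+$. Since $e_1=d-1$, all its other preimages lie in $A_1^+$. So every preimage of $t$ in $A_2^+$ belongs to $B$.

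If (†) fails for $\theta$, induction shows that all iterated preimages of $\theta$ in $A_2^+$ belong to $B$. They therefore avoid the open arc $H_f$. By Lemma 3.1(4), $H_f$ misses $A_2^+\cup A_2^-$, so it lies in a single wake of $f_2$. That wake has length at least $|H_f|\ge1/d$. Thus $H_f\subset C_2=-C_g$, contrary to hypothesis.

*Case (b).* Let $t$ be a preimage of $\theta\in B$. If $t\notin A_i^+$, then Lemma 3.1(3) shows that $t$ itself lies in an arc $[x^-,x^+)$ of $f_i$ with $n(x)>0$. So $(t,t+\varepsilon)\subset C_i$ for small $\varepsilon>0$. This cannot hold for both $i$, since $C_1\cap C_2=\varnothing$. Hence $\theta$ itself is connecting. ∎

### Proof of Theorem A

If $H_f=-H_g$, the two rays whose angles bound this arc land together in both hemispheres. They form a loop, so conditions 1–4 all fail.

Otherwise, one of the arcs $H_f$ and $-H_g$ is not contained in the other. After exchanging $f$ and $g$ if necessary, Theorem B(a) applies, since $e_f+e_g=2d-2\ge d+1$. For $d\ge4$ we have $2d-2\ge d+2$, so the complementary case does not occur. This proves the equivalences and the assertion about obstructions.

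It remains to compare our terminology with that of [S2] when $d=3$.

*Conjugate limbs.* Let $\vartheta,\vartheta'$ be the angles of the parameter rays landing at the root of the limb containing $f$. They coincide when the limb has strictly preperiodic internal argument. By [S2, Corollary 2.8 and the proof of Proposition 3.10],
$$H_f=(\vartheta+\tfrac13,\ \vartheta'-\tfrac13).$$
So $H_f$ and the limb determine each other. Passing to the conjugate limb negates parameter angles. Hence $f,g$ lie in conjugate parameter limbs exactly when $H_f=-H_g$.

*Complementary limbs.* If the limb $\mathcal L$ of $f$ has periodic internal argument, its $\alpha$-periodic cycle is the orbit of the root of $H_f$. Sharland's set $\Theta(\mathcal L)$ is then $\partial V_f$. For other limbs, $V_f$ is empty. He calls $\mathcal L,\mathcal L'$ complementary if $\Theta(\mathcal L)=-\Theta(\mathcal L')$ and they are not conjugate.

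If $\partial V_1=\partial V_2\neq\varnothing$, then $V_2$ is either $V_1$ or the closure of its complement. In the first case the critical wakes coincide, so the limbs are conjugate. In the second case the critical wakes differ and $V_1\cup V_2=\mathbb T$. Together with Lemma 3.2, this shows that the two definitions of complementarity agree.

*Mateability.* In [S2], $f$ and $g$ are called mateable if every irreducible obstruction of the formal mating is a removable Levy cycle. We have proved this whenever the limbs are neither conjugate nor complementary. The converse is [S2, Propositions 3.7 and 3.10]. The only postcritically finite map of $\mathcal S_1$ lying in no limb is $z^3$, which is mateable with every map. This proves [S2, Conjecture 4.3]. ∎
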